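\documentclass[oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\hE}{\widehat E}
\newcommand{\Bd}{\mathbf B^\dagger}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\crk}{crk}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\ev}{ev}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
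\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{ex}[lemma]{Example}

\begin{document}

\title[Kida's formula for plus/minus Selmer groups]{On Kida's formula for plus/minus Selmer groups of supersingular elliptic curves in ramified base fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be an elliptic curve with good supersingular reduction at a place above $p$. We give a short proof of the Kida formula of Forr\'as and M\"uller for the signed Selmer groups of $E$, with no hypothesis on the ramification at $p$. The formula holds as stated if the norm conditions are formed over tamely ramified base fields, and we show that this is always possible. Other base fields require a correction term, which we show can be nonzero.
\end{abstract}

\maketitle

\section{Introduction}

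At a supersingular prime $p$, the Selmer group of an elliptic curve over the cyclotomic $\Z_p$-extension is not cotorsion. For $a_p=0$, Kobayashi \cite{Kob} obtained cotorsion groups by imposing trace conditions on the local points at every other layer of the tower. Iovita--Pollack \cite{IP}, Kim \cite{Kim} and Kitajima--Otsuki \cite{KO} extended his construction to fields in which $p$ is unramified.

Lim \cite{Lim} proved a Kida formula for these groups when the supersingular places are unramified. Forr\'as and M\"uller \cite[Theorem~6.3]{FM} state the same formula under a weak ramification hypothesis. We give a short proof of their theorem and remove that hypothesis. One point in the statement has to be corrected: the signed Selmer group depends on the field at the bottom of each local tower, and this choice can change the $\lambda$-invariant.

We first set up notation. Let $p$ be an odd prime. Let $F'\subset L\subset K$ be number fields such that $p$ splits completely in $F'$ and $K/L$ is a Galois $p$-extension. A subscript $\infty$ denotes the cyclotomic $\Z_p$-extension. Let $E/F'$ be an elliptic curve such that
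\begin{itemize}
\item[(S1)] the reduction is good at every place above $p$;
\item[(S2)] it is supersingular at one or more of these places;
\item[(S3)] $a_u=0$ for each supersingular place $u\mid p$ of $F'$.
\end{itemize}
Let $\vec s$ assign a sign to each supersingular $p$-adic place of $L$, and hence a sign $s_w$ to each place $w$ above it.

A \emph{base field} at a supersingular place $w\mid p$ of $K_\infty$ is a finite extension $\cK/\Q_p$ with $\cK\Q_{p,\infty}=K_{\infty,w}$. The completion of $K$ is an example. Choose base fields at all such places of $K_\infty$ and of $L_\infty$, in any way. Kobayashi's conditions along the towers $\cK\Q_{p,n}$ then define Selmer groups $\Sel^{\vec s}$ with Pontryagin duals $X^{\vec s}$. We view both duals as modules over $\Lambda=\Z_p[[\Gamma]]$, where $\Gamma$ is any open subgroup of $\Gal(K_\infty/K)$ that preserves the local conditions. As in \cite{FM}, $\theta(X)\le1$ means that no elementary factor $\Lambda/p^m$ of $X$ has $m\ge2$.

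Consider the places $w\nmid p$ of $K_\infty$ with ramification index $e_w>1$ over $L_\infty$. Let $P_1$ consist of those lying over a place of $L_\infty$ of split multiplicative reduction. Let $P_2$ consist of those lying over a place of good reduction and satisfying $E(K_{\infty,w})[p]\neq0$. We read the sets $P_1$ and $P_2$ of \cite{FM} in this way, following \cite{HM}.

\begin{thm*}[Kida formula, Theorem~\ref{thm:Kida}]
Let $p\ge5$. Suppose that $X^{\vec s}(E/K_\infty)$ is $\Lambda$-torsion with $\theta(X^{\vec s}(E/K_\infty))\le1$. Then every supersingular $p$-adic place of $K_\infty$ and of $L_\infty$ admits a unique tamely ramified base field. For any choice of base fields,
\begin{align*}
\lambda(X^{\vec s}(E/K_\infty))-\delta_K&=[K_\infty:L_\infty]\bigl(\lambda(X^{\vec s}(E/L_\infty))-\delta_L\bigr)+\sum_{w\in P_1}(e_w-1)+2\sum_{w\in P_2}(e_w-1),\\
\mu(X^{\vec s}(E/K_\infty))&=[K_\infty:L_\infty]\,\mu(X^{\vec s}(E/L_\infty)).
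\end{align*}
Here $\delta_K$ and $\delta_L$ are sums of local integers $\delta^{s_w}(\cK)$, one for each base field. These integers vanish when $\cK/\Q_p$ is tamely ramified.
\end{thm*}

Theorem~\ref{thm:Kida} also covers $p=3$. For the wildly but weakly ramified base fields allowed in \cite{FM}, we show that $\delta^-(\cK)=0$ and $\delta^+(\cK)=(1-\frac1p)[\cK:\Q_p]$.

Thus the two formulas of \cite{FM} hold verbatim, for all the curves and fields considered there, once tame base fields are used. With other base fields their $\mu$-formula remains true, and their $\lambda$-formula is true exactly when $\delta_K=[K_\infty:L_\infty]\delta_L$. This condition cannot be dropped. Example~\ref{ex} satisfies all the hypotheses of \cite{FM}, with the completions as base fields, and has $\lambda=6$ where the uncorrected formula gives $0$.

The proof rests on two local facts. First, over a tame abelian base field every point of the formal group is the sum of a plus point and a minus point. This is known \cite{Kob,KO}, and Lim \cite{Lim} saw that it implies cohomological triviality. We derive it directly from the congruence $[-p](X)\equiv X^{p^2}\pmod p$. Second, a signed Selmer group can be cotorsion \emph{only if} all base fields are abelian over $\Q_p$. This appears to be new. It reduces every local extension of degree $p$ that we meet at a supersingular place to an unramified one.

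As a result we need neither the norm computations in weakly ramified extensions nor the freeness of signed Iwasawa cohomology over $\Lambda$ and $\Lambda[G]$, on which \cite{FM} is built. We also need no auxiliary Honda formal group and no norm coherent system of points. The deepest input is the reciprocity law of Cherbonnier--Colmez \cite{CC}, which Berger \cite{Ber} used in a similar way for universal norms. It serves only to exclude non-abelian base fields.

The global argument is the Herbrand quotient method of Iwasawa \cite{Iwa} and Hachimori--Matsuno \cite{HM}. We apply it to a non-primitive Selmer group, as in \cite{Gre11,Lim,FM}. The treatment of $\theta\le1$ is due to Hachimori--Sharifi \cite{HS}. Kataoka \cite{Kat} has another approach, through Selmer complexes, which recovers Lim's formula when $\mu=0$. We do not discuss the results of \cite{FM} on characteristic elements and congruences.

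Section~\ref{sec:prelim} recalls the standard facts we use. Section~\ref{sec:local} contains the local results. Section~\ref{sec:global} draws the consequences of the torsion hypothesis, and Section~\ref{sec:Kida} proves the theorem and gives the example.

\section{Preliminaries on Galois cohomology}\label{sec:prelim}

Put $A=E[p^\infty]$ and $T=T_pE$. Restriction identifies each group $\Gamma$ below with an open subgroup of $\Gal(\Q_\infty/\Q)=\Gal(\Q_{p,\infty}/\Q_p)$. We write $\crk M$ for the $\Lambda$-corank of $M$ divided by the index of this subgroup. Shrinking $\Gamma$ leaves $\crk$ and $\lambda$ unchanged, and multiplies all $\mu$-invariants by the same number. A finitely generated $\Lambda$-module $Y$ is torsion with $\theta(Y)\le1$ if and only if $pY$ is finitely generated over $\Z_p$.

We use the following facts from \cite[Propositions~1--4]{Gre89}, \cite[Proposition~2.4]{Gre99} and \cite[Theorem~7.1.8]{NSW}. All the groups in them are cofinitely generated over $\Lambda$.
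\begin{itemize}
\item[(G1)] For a finite place $w$, the field $K_{\infty,w}$ has $p$-cohomological dimension at most $1$. If $w\nmid p$, then $H^1(K_{\infty,w},A)$ is cofinitely generated over $\Z_p$, with the same corank $\rho_w$ as $E(K_{\infty,w})[p^\infty]$.
\item[(G2)] Let $\cK/\Q_p$ be finite and $d=[\cK_\infty:\Q_{p,\infty}]$. Then $\crk H^1(\cK_\infty,A)=2d$. If $E$ has good ordinary reduction $\widetilde E$, then the quotient of this group by $E(\cK_\infty)\otimes\Q_p/\Z_p$ is $H^1(\cK_\infty,\widetilde E[p^\infty])$, which has $\crk$ equal to $d$.
\item[(G3)] Let $\Sigma$ be a finite set of places containing the $p$-adic, infinite and bad ones. Let $G_\Sigma(K_\infty)$ be the Galois group of the maximal extension of $K_\infty$ unramified outside $\Sigma$. Then $H^i=H^i(G_\Sigma(K_\infty),A)$ vanishes for $i\ge3$, the group $H^2$ is $\Lambda$-cofree, and $\crk H^1=[K_\infty:\Q_\infty]+\crk H^2$.
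\end{itemize}

In the rest of this section $G$ is a group of order $p$, and $h_G$ is the Herbrand quotient. The assertion $h_G(M)=1$ includes the finiteness of the Tate cohomology of $M$.

\begin{lemma}\label{lem:HS}
Let $G=\mathcal G/\mathcal H$ with $\mathcal G$ profinite and $\mathcal H$ open. Let $M$ be a discrete $\mathcal G$-module with $H^i(\mathcal G,M)=H^i(\mathcal H,M)=0$ for $i\ge2$.
\begin{itemize}
\item[(i)] If $M^{\mathcal H}$ is finite, then $H^1(\mathcal G,M)\to H^1(\mathcal H,M)$ has finite kernel and $h_G(H^1(\mathcal H,M))=1$.
\item[(ii)] If $M^{\mathcal H}=0$, then $H^1(\mathcal H,M)$ is cohomologically trivial, with invariants $H^1(\mathcal G,M)$.
\end{itemize}
\end{lemma}
\begin{proof}
The Hochschild--Serre spectral sequence gives $H^i(G,H^1(\mathcal H,M))\cong H^{i+2}(G,M^{\mathcal H})$ for $i\ge1$. The rest is the inflation--restriction sequence.
\end{proof}

The next lemma is a form of the argument in \cite[\S2]{HS}.

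\begin{lemma}\label{lem:Herbrand}
Let $Y$ be a finitely generated $\Lambda[G]$-module with $h_G(Y)=1$, such that $pY$ is finitely generated over $\Z_p$. Then $\lambda(Y)=p\lambda(Y_G)$ and $\mu(Y)=p\mu(Y_G)$.
\end{lemma}
\begin{proof}
Both $Y$ and $pY$ have finite Tate cohomology, so $\overline Y=Y/pY$ does too. As a module over $\F_p[G]=\F_p[t]/(t^p)$, it is a direct sum of cyclic modules. Each non-free summand contributes $\F_p$ to each Tate group. So there are only finitely many such summands, and $h_G(\overline Y)=1$. It follows that the $\Lambda$-linear surjections $t^i\colon\overline Y/t\overline Y\to t^i\overline Y/t^{i+1}\overline Y$ have finite kernel for $0\le i<p$. Hence $\mu(Y)=\mu(\overline Y)=p\mu(\overline Y_G)=p\mu(Y_G)$.

Write $\Q_p\otimes Y\cong\Q_p^a\oplus\Q_p(\mu_p)^b$ as a $\Q_p[G]$-module. Then $p^{a-b}=h_G(pY)=h_G(Y)/h_G(\overline Y)=1$. Thus $\lambda(Y)=a+(p-1)b=pa=p\lambda(Y_G)$.
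\end{proof}

\section{Local considerations}\label{sec:local}

In this section $E/\Q_p$ has good reduction and $a_p=0$. We write $\hE$ for its formal group and $\log$ for the formal logarithm. For a finite extension $\cK/\Q_p$, put $\cK_n=\cK\Q_{p,n}$. The words \emph{abelian} and \emph{tame} always refer to the extension $\cK/\Q_p$. We identify signs with $\pm1$.

\begin{defn}
For a sign $s$, let
\[\hE^s(\cK_n)=\{x\in\hE(\cK_n):\Tr_{\cK_n/\cK_{m+1}}x\in\hE(\cK_m)\text{ whenever }0\le m<n\text{ and }(-1)^m=s\}.\]
Let $B^s(\cK)\subset H^1(\cK_\infty,A)$ be the union of the Kummer images of the groups $\hE^s(\cK_n)\otimes\Q_p/\Z_p$. Put $J^s(\cK)=H^1(\cK_\infty,A)/B^s(\cK)$.
\end{defn}

For $\cK\cap\Q_{p,\infty}=\Q_p$, which is assumed in \cite[\S3.1]{FM}, these are the groups considered there. In general we number the layers by $\Q_{p,n}$, so that a sign means the same thing for all fields.

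Put $\cK^{(0)}=\cK$ and $\cK^{(n)}=\ker(\Tr\colon\cK_n\to\cK_{n-1})$ for $n\ge1$. Then $\cK_\infty=\bigoplus_{n\ge0}\cK^{(n)}$.

\begin{lemma}\label{lem:log}
Let $\cK$ be abelian. Then $E(\cK_\infty)[p]=0$, and
\[\hE^s(\cK_n)=\Bigl\{x\in\hE(\cK_\infty):\log x\in\cK\oplus\bigoplus_{1\le m\le n,\ (-1)^m=s}\cK^{(m)}\Bigr\}.\]
The Kummer map $\hE^s(\cK_n)\otimes\Q_p/\Z_p\to H^1(\cK_\infty,A)$ is injective.
\end{lemma}
\begin{proof}
The nonzero points of $E[p]=\hE[p]$ have valuation $1/(p^2-1)$. The ramification index of an abelian field divides some $(p-1)p^m$, so such a field contains none of them. Thus $\log$ is injective on $\hE(\cK_\infty)$. As it is also Galois equivariant, the description of $\hE^s(\cK_n)$ follows. This description shows that $\hE(\cK_\infty)/\hE^s(\cK_n)$ is torsion-free. Since $\hE(\cK_\infty)$ has index prime to $p$ in $E(\cK_\infty)$, we obtain the last claim.
\end{proof}

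\subsection{Cohomology over tame abelian fields}

Let $U/\Q_p$ be finite and unramified, with Frobenius $\sigma$. Put $k=U(\mu_p)$, so that $k_n=U(\mu_{p^{n+1}})$. For $a\in\cO_U$ and $\zeta\in\mu_{p^\infty}$, consider the finite sum
\[c(a,\zeta)=\sum_{j\ge0}(-p)^{-j}\sigma^{2j}(a)\,(\zeta^{p^{2j}}-1).\]
Sums of this shape go back to \cite[\S8]{Kob}, and the operator in the next proof is the one underlying Honda's theory.

\begin{lemma}\label{lem:span}
The $\Z_p$-module $\log\hE(k_n)$ is spanned by the $c(a,\zeta)$ with $a\in\cO_U$ and $\zeta\in\mu_{p^{n+1}}$.
\end{lemma}
\begin{proof}
Let $I=\pi\cO_U[[\pi]]$, where $\pi$ is a variable. Let $\varphi$ act by $\sigma$ on coefficients and by $\varphi(\pi)=(1+\pi)^p-1$. As $a_p=0$, the square of Frobenius on the reduced curve is $[-p]$. So for $g\in\hE(I)$ we have $\varphi^2(g)\equiv g^{p^2}\equiv[-p](g)\pmod p$. Since $\log(pI)\subset pI$, we obtain a homomorphism
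\[\ell\colon\hE(I)\to I,\qquad \ell(g)=\tfrac1p\log\bigl([p](g)+_{\hE}\varphi^2(g)\bigr)=\bigl(1+\tfrac1p\varphi^2\bigr)\log g.\]
It sends $a\pi^m+\cdots$ to $(a+p^{2m-1}\sigma^2a)\pi^m+\cdots$, and is therefore bijective.

Let $\xi$ generate $\mu_{p^{n+1}}$. The points of $\hE(k_n)$ are the values $g(\xi-1)$ with $g\in I$. Put $h=\ell(g)$. The series $\varphi^{2j}(\log g)$ vanishes at $\xi-1$ for large $j$, so a telescoping sum gives
\[\log g(\xi-1)=\sum_{j\ge0}(-p)^{-j}(\varphi^{2j}h)(\xi-1).\]
The right side depends only on $h$ modulo $(1+\pi)^{p^{n+1}}-1$. Modulo this polynomial, $I$ is spanned by the elements $a((1+\pi)^i-1)$, and these give $c(a,\xi^i)$.
\end{proof}

\begin{cor}\label{cor:sum}
If $\cK$ is tame and abelian, then for each $n$ there is an exact sequence
\[0\to\hE(\cK)\to\hE^+(\cK_n)\oplus\hE^-(\cK_n)\to\hE(\cK_n)\to0.\]
\end{cor}
\begin{proof}
By Lemma~\ref{lem:log}, only surjectivity needs proof. By the local Kronecker--Weber theorem, $\cK(\mu_p)$ is a field $k=U(\mu_p)$ as above. If $\zeta$ has order $p^{m+1}$, then $U\zeta\subset k^{(m)}$. Hence $c(a,\zeta)\in k+k^{(m)}+k^{(m-2)}+\cdots$ is the logarithm of a point of sign $(-1)^m$. This proves surjectivity for $k$. To pass to $\cK$, average over $\Gal(k_n/\cK_n)$, which has order prime to $p$.
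\end{proof}

\begin{prop}\label{prop:ct}
Let $\cL\subset\cK$ be tame abelian fields with $[\cK:\cL]=p$, and let $G=\Gal(\cK_\infty/\cL_\infty)$. Then $J^s(\cK)$ is cohomologically trivial for $G$, and $J^s(\cK)^G=J^s(\cL)$.
\end{prop}
\begin{proof}
We argue as in \cite{Lim}. A tame extension of degree $p$ is unramified, so each $\cK_n/\cL_n$ is unramified with group $G$. The group $\hE(\cK_n)$ has a complete filtration whose quotients are copies of the residue field. By the normal basis theorem it is cohomologically trivial. By Corollary~\ref{cor:sum}, so is $\hE^s(\cK_n)$. This module is $\Z_p$-free with invariants $\hE^s(\cL_n)$. Tensoring with $\Q_p/\Z_p$ and passing to the limit, we see that $B^s(\cK)$ is cohomologically trivial with invariants $B^s(\cL)$. Lemma~\ref{lem:HS}(ii) gives the corresponding statement for $H^1(\cK_\infty,A)$, and the claim follows for the quotient.
\end{proof}

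\subsection{Corank computations}

For $r>0$, let $\cR_r$ be the ring of Laurent series in $\pi$ over $\Q_p$ that have bounded coefficients and converge on $C_r=\{0<v_p(\pi)\le r\}$. The union $\cE$ of these rings is a field. Let $\Bd_\cK$ be the field of overconvergent periods attached to $\cK(\mu_{p^\infty})$. It is a finite extension of $\cE$, unramified for the Gauss norm. It carries a Frobenius $\varphi$, which commutes with Galois conjugation over $\cE$, and an additive left inverse $\psi$ satisfying $\psi(f\varphi(g))=\psi(f)g$.

Let $V=\Q_p\otimes T$, and let $D$ be its $(\varphi,\Gamma)$-module over $\Bd_\cK$. We need two published results.
\begin{itemize}
\item[(R1)] For $f\in\Bd_\cK$, $x\in D$ and $n\gg0$, the constant terms of $\varphi^{-n}(f)$ and $\varphi^{-n}(x)$ are elements $\ev_n(f)\in\cK(\mu_{p^n})$ and $\ev_n(x)\in\cK(\mu_{p^n})\otimes_{\Q_p}D_{\mathrm{dR}}(V)$. The maps $\ev_n$ respect sums and products, and $\ev_{n+1}\circ\varphi=\ev_n$. On $\cE$, the map $\ev_n$ is evaluation at $\zeta_{p^n}-1$. There is an isomorphism
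\[D^{\psi=1}\cong\Q_p\otimes\varprojlim_nH^1(\cK(\mu_{p^n}),T).\]
For $n\gg0$, the dual exponential of the $n$th component of the image of $x$ is $p^{-n}\ev_n(x)$. See \cite[\S II.1 and Th\'eor\`eme~IV.2.1]{CC}, and \cite[\S\S I.1, II.1, II.2]{Ber} for a summary.
\item[(R2)] Put $q=\varphi(\pi)/\pi$. The module $D$ has a basis $e_0,e_1$, defined over $\cE$, with $\varphi(e_0)=e_1$ and $\varphi(e_1)=-q^{-1}e_0$. Moreover $\ev_n(e_i)\ne0$ if and only if $n\equiv i\pmod2$.
\end{itemize}
In (R2), $e_0,e_1$ is the Tate twist of $\pi^{-1}n_1,\pi^{-1}n_2$, where $n_1,n_2$ is the basis of the Wach module in \cite[\S3]{BLZ} for weight $2$ and $a_p=0$. Put $\lambda_-=\prod_{j\ge0}\varphi^{2j}(q)/p$ and $\lambda_+=\varphi(\lambda_-)$. The formulas given there show that $e_0/\lambda_-$ and $e_1/\lambda_+$ are Galois invariant, so they form a basis of $D_{\mathrm{cris}}(V)$. This gives the assertion on $\ev_n(e_i)$.

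The following lemma was suggested by the role of finite height representations in \cite{Col}. We use no result from there.

\begin{lemma}\label{lem:cont}
Suppose that $f\in\Bd_\cK$ satisfies $\varphi(f)=\alpha\psi(\beta f)$ with $\alpha,\beta\in\Q_p[\pi]$. Then $f\in U\cE$ for some finite unramified extension $U/\Q_p$.
\end{lemma}
\begin{proof}
Let $\cQ\subset\cQ_r$ be the fraction fields of $\Z_p[[\pi]]$ and $\cR_r$. The map $\varphi$ is an \'etale covering of the open unit disc by itself. Its group $\mu_p$ acts by $1+\pi\mapsto\zeta(1+\pi)$, and its trace is $p\varphi\psi$. For $r\le1/p$, the preimage of $C_{pr}$ is $C_r$. By Weierstrass preparation, every element of $\cQ_r$ has the form $g/\varphi(h)$ with $g\in\cR_r$ and $h\in\Q_p[\pi]$. Hence $\psi(\cQ_r)\subset\cQ_{pr}$ for $r\le1/p$. Likewise $\psi(\cQ)\subset\cQ$.

Let $P\in\cE[Z]$ be the minimal polynomial of $f$. The elements $f$ and $\varphi f$ have the same Galois stabiliser. So $\cE(\varphi f)=\cE(f)$, and $\varphi f$ has minimal polynomial $\varphi(P)$.

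\emph{Step 1: continuation to $C_1$.} Call $r$ good if $P\in\cQ_r[Z]$ and $\varphi f\in\cQ_r(f)$. All small $r$ are good. If $r$ is good, then comparing degrees gives $\cQ_r(\varphi f)=\cQ_r(f)$ and $\varphi(P)\in\cQ_r[Z]$. So we may write $\beta f=\sum c_i\varphi(f)^i$ with $c_i\in\cQ_r$. If also $r\le1/p$, the identities
\[P=\psi(\varphi(P)),\qquad\varphi f=\alpha\sum\psi(c_i)f^i\]
show that $pr$ is good. Therefore $r=1$ is good.

\emph{Step 2: continuation to the disc.} Write a coefficient of $\varphi(P)$ as $g/\varphi(h)$ with $g\in\cR_1$. Then $g\in\varphi(\cE)$, so $g$ is $\mu_p$-invariant near the boundary of the disc. Let $1\ne\zeta\in\mu_p$. Since $v_p(\zeta-1)<1$, the annulus $C_1$ and its translate by $\zeta$ cover the disc, and their intersection is connected. So $g$ and its translate glue to an analytic function on the disc, and $g\in\cQ$. Hence $\varphi(P)$ and $P$ lie in $\cQ[Z]$.

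\emph{Step 3: there are no branch points.} Let $\mathcal S$ be the integral closure of $\Z_p[[\pi]]$ in $\cQ(f)$. It is finite and reflexive over $\Z_p[[\pi]]$, hence free. Let $\Delta$ be its discriminant. The fields $\cQ$ and $\cE$ have the same completion for the Gauss norm, and $\cE(f)/\cE$ is unramified. So $p\nmid\Delta$. Let $N$ be the number of zeros of $\Delta$ in the disc, with multiplicity.

Since $\varphi$ is \'etale after inverting $p$, the integral closure of $\Z_p[[\pi]][1/p]$ in $\cQ(\varphi f)$ has discriminant $\varphi(\Delta)$. As $\cQ_1(\varphi f)=\cQ_1(f)$, the series $\Delta$ and $\varphi(\Delta)$ have the same zeros on $C_1$, with the same multiplicities. Now $\varphi(\Delta)$ has $pN$ zeros, and each $\mu_p$-orbit has at most one point outside $C_1$. Thus $(p-1)N\le N$, and $N=0$ because $p>2$. So $\Delta$ is a unit and $\mathcal S$ is finite \'etale over the complete local ring $\Z_p[[\pi]]$. This means that $\mathcal S=\cO_U[[\pi]]$ with $U$ unramified.
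\end{proof}

\begin{prop}\label{prop:corank}
For every finite extension $\cK/\Q_p$ we have $\crk J^s(\cK)\le[\cK_\infty:\Q_{p,\infty}]$. The inequality is strict unless $\cK$ is abelian.
\end{prop}
\begin{proof}
First let $\cK$ be abelian, and take $\Gamma=\Gal(\cK_\infty/\cK)$. By Lemma~\ref{lem:log}, $\Q_p\otimes B^s(\cK)^\vee$ surjects onto the dual of $\cK^{(n)}$ whenever $(-1)^n=s$. So its specialisations at infinitely many characters of $\Gamma$ have dimension at least $[\cK:\Q_p]$. Hence $B^s(\cK)$ has $\Lambda$-corank at least $[\cK:\Q_p]$, and (G2) gives the inequality.

In general put $\cA=\cK\cap\Q_p^{\mathrm{ab}}$. The fields $\cK$ and $\Q_p^{\mathrm{ab}}$ are linearly disjoint over $\cA$. So $\cK_n\cap\Q_p^{\mathrm{ab}}=\cA_n$ and $\Gal(\cK_n/\cK)=\Gal(\cA_n/\cA)$. Restriction therefore induces a map $J^s(\cA)\to J^s(\cK)$, and it suffices to show that its cokernel is cotorsion. By local duality, the dual of the cokernel consists of the classes $z=(z_n)\in\varprojlim H^1(\cK_n,T)$ that annihilate $B^s(\cK)$ and have zero corestriction to the fields $\cA_n$. We show that such a class is killed by a power of $p$.

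Restrict $z$ to the fields $\cK_n(\mu_p)=\cK(\mu_{p^{n+1}})$, and let $x=ae_0+be_1\in D^{\psi=1}$ correspond to the result. For $n\gg0$ we have
\[y_n:=\exp^*(z_n)=p^{-n-1}\ev_{n+1}(x).\]
The Tate pairing of $z_n$ with a point is the trace pairing of $y_n$ with its logarithm. Let $n\gg0$ satisfy $(-1)^n=s$. Then $\hE^s(\cK_n)$ contains all points with trace zero to $\cK_{n-1}$. Thus $y_n$ is orthogonal to $\cK^{(n)}$, so it is defined over $\cK_{n-1}$. Hence $y_{n-1}=\Tr y_n=py_n$, which says that $\ev_{n+1}$ kills
\[(1-\varphi)x=(a+q^{-1}\varphi b)\,e_0+(b-\varphi a)\,e_1.\]
(For $\cK=\Q_p$, these two coordinates are essentially the Coleman maps of \cite{LLZ}.) By (R2), one of the coordinates is killed by infinitely many $\ev_n$. It must be zero, since a nonzero element of the field $\Bd_\cK$ has $\ev_n(f)\ev_n(f^{-1})=1$ for $n\gg0$.

The equation $\psi x=x$ reads $a=\psi(b)$ and $b=-\psi(qa)$. We conclude that
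\[\varphi a=b=-\psi(qa)\qquad\text{or}\qquad\varphi b=-qa=-q\psi(b).\]
In either case Lemma~\ref{lem:cont} gives $a,b\in U\cE$ with $U$ unramified. So for all $n\gg0$, the element $y_n$ is defined over $\cK_n\cap\Q_p^{\mathrm{ab}}=\cA_n$. Its trace to $\cA_n$ is zero, so $y_n=0$. By (R2), each of $a$ and $b$ is killed by infinitely many $\ev_n$. Hence $x=0$. Corestricting back to the fields $\cK_n$, we find that $z$ is killed by a power of $p$.
\end{proof}

\begin{rem}
For non-abelian $\cK$, the proposition contradicts \cite[Corollary~3.7]{FM}. The proof given there tensors the finite index inclusion $\hE^+(\cK_n)+\hE^-(\cK_n)\subset\hE(\cK_n)$ with $\Q_p/\Z_p$ and omits the resulting kernel. Points satisfying Kobayashi's trace relations over some non-abelian tame fields are proposed in \cite[\S3]{FL}. That construction treats an $e'$th root of $(1-X^{e'})^p-1$ as an integral power series. For $e'>1$ there is no such root, because the polynomial has simple zeros in the open unit disc.
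\end{rem}

\subsection{Change of base field}

Let $\cK$ be abelian, and let $\cT$ be the maximal tame subfield of $\cK_\infty$. The field $\Q_p^{\mathrm{ab}}$ is the linearly disjoint compositum of $\Q_p^{\mathrm{ur}}(\mu_p)$ and $\Q_{p,\infty}$. So $\cT$ is the unique tame field with $\cT_\infty=\cK_\infty$.

Put $B=B^s(\cK)$ and $B'=B^s(\cT)$. Choose $m$ with $\cK_m=\cT_m$, and a generator $\gamma$ of $\Gal(\cK_\infty/\cK_m)$. Then $\cK^{(n)}=\cT^{(n)}$ for $n>m$. By Lemma~\ref{lem:log}, $\gamma-1$ kills $B/(B\cap B')$ and $B'/(B\cap B')$. These two groups are therefore cofinitely generated over $\Z_p$.

\begin{defn}\label{def:delta}
We put $\delta^s(\cK)=\corank_{\Z_p}B/(B\cap B')-\corank_{\Z_p}B'/(B\cap B')$.
\end{defn}

Clearly $\delta^s(\cK)=0$ if $\cK$ is tame. The next result evaluates $\delta^s$ for the other abelian base fields allowed in \cite{FM}. It is not needed for the proof of Theorem~\ref{thm:Kida}.

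\begin{prop}\label{prop:delta}
Let $\cK$ be abelian of degree $d$, with $\cK\cap\Q_{p,\infty}=\Q_p$. Suppose that its ramification groups satisfy $G_1\ne1$ and $G_2=1$. Then $\delta^-(\cK)=0$ and $\delta^+(\cK)=d-d/p$.
\end{prop}
\begin{proof}
The last upper ramification jump is $|G_1|/|G_0|$, and it is an integer by the Hasse--Arf theorem. So $G_0=G_1$, and the conductor is $p^2$. Hence $\cK\subset\Q_p^{\mathrm{ur}}\Q_{p,1}$ has ramification index $p$. It follows that $U=\cT$ is unramified of degree $d$, that $[U:U\cap\cK]=p$, and that $\cK_n=U_n$ for $n\ge1$. The minus conditions do not involve the layer $n=0$, so $\delta^-(\cK)=0$.

We claim that $B^+(U)\subset B^+(\cK)$. The Pontryagin dual of $\hE(U_\infty)\otimes\Q_p/\Z_p$ consists of the linear forms $z\colon U_\infty\to\Q_p$ that are integral on $\log\hE(U_\infty)$. Suppose that $z$ annihilates $B^+(\cK)$. This means that $z$ kills $\cK$ and $U^{(2)},U^{(4)},\dots$. We must show that $z(U)=0$.

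Extend $z$ to $U(\mu_{p^\infty})$ by averaging over its Galois group over $U_\infty$. This preserves integrality on logarithms, and the average of $\zeta_p-1$ is $-p/(p-1)$. Let $a\in\cO_U$, and let $\zeta$ have order $p^{2m+1}$. Lemma~\ref{lem:span} gives
\[z\Bigl(\frac{p}{p-1}\,a+\sum_{i=1}^m(-p\sigma^{-2})^ia\Bigr)=-(-p)^m\,z\bigl(c(\sigma^{-2m}a,\zeta)\bigr)\in p^m\Z_p.\]
As $m\to\infty$, the operator applied to $a$ tends to $p(1+\sigma^{-2})/\bigl((p-1)(1+p\sigma^{-2})\bigr)$. So $z$ kills $(1+\sigma^2)U$. The complementary subspace $\ker(1+\sigma^2)$ is fixed by $\sigma^4$. It lies in $U\cap\cK$, because $[U:U\cap\cK]$ is odd. Thus $z(U)=0$, as claimed.

Comparing annihilators, we now see that $B^+(\cK)/B^+(U)$ is the image of $\hE(\cK)\otimes\Q_p/\Z_p$ in $J^+(U)$. For $n\ge1$, Corollary~\ref{cor:sum} gives $\hE(U_n)/\hE^+(U_n)\cong\hE^-(U_n)/\hE(U)$. This group contains $\hE(U_1)/\hE(U)$ with torsion-free quotient. So $(\hE(U_1)/\hE(U))\otimes\Q_p/\Z_p$ injects into $J^+(U)$. Since $\cK\subset U_1$, the image in question has corank $\dim_{\Q_p}(\cK+U)/U=d-d/p$.
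\end{proof}

\section{Global considerations}\label{sec:global}

We return to the setting of the introduction. Everything in this section applies equally to $L$ and to the fields between $L$ and $K$.

\subsection{The signed Selmer groups}

Let $\Sigma$ be a finite set of places of $L$ containing the $p$-adic, infinite and bad places and those ramified in $K$. Let $\Sigma(K_\infty)$ be the finite set of non-archimedean places of $K_\infty$ above $\Sigma$. For $w\in\Sigma(K_\infty)$, put
\[J_w=\begin{cases}
H^1(K_{\infty,w},A)&\text{if }w\nmid p,\\
H^1(K_{\infty,w},A)/(E(K_{\infty,w})\otimes\Q_p/\Z_p)&\text{if $w\mid p$ is ordinary},\\
J^{s_w}(\cK)&\text{if $w\mid p$ is supersingular with base field $\cK$}.
\end{cases}\]
The signed Selmer group $\Sel^{\vec s}(E/K_\infty)$ is the kernel of
\begin{equation}\label{eq:loc}
H^1(G_\Sigma(K_\infty),A)\to\bigoplus_{w\in\Sigma(K_\infty)}J_w.
\end{equation}
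Shrinking $\Gamma$ does not affect the theorem. So we assume that $\Gamma$ fixes each of these places and each base field under consideration.

\subsection{Consequences of the torsion hypothesis}

\begin{prop}\label{prop:global}
Suppose that $X^{\vec s}(E/K_\infty)$ is $\Lambda$-torsion. Then all base fields of $K_\infty$ are abelian, $H^i(G_\Sigma(K_\infty),A)=0$ for $i\ne1$, and the map \eqref{eq:loc} is surjective.
\end{prop}
\begin{proof}
Write $H^i$ for these cohomology groups. By (G1)--(G3) and Proposition~\ref{prop:corank},
\[[K_\infty:\Q_\infty]+\crk H^2=\crk H^1\le\sum_w\crk J_w\le\sum_{w\mid p}[K_{\infty,w}:\Q_{p,\infty}]=[K_\infty:\Q_\infty].\]
So equality holds throughout. It follows that the base fields are abelian, that the cofree module $H^2$ is zero, and that the cokernel of \eqref{eq:loc} is cotorsion. By (S2) and Lemma~\ref{lem:log}, we have $H^0=0$.

As $H^2=0$, the Cassels--Poitou--Tate sequence \cite[Theorem~1.5]{CS} embeds the dual of the cokernel in $\varprojlim_nH^1(G_\Sigma(K_n),T)$. It remains to see that this limit is torsion-free over $\Lambda$. Put $M=(H^1)^\vee$ and $\Gamma_n=\Gal(K_\infty/K_n)$. Since $H^0=0$, for large $n$ we have
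\[H^1(G_\Sigma(K_n),T)=T_p\bigl((H^1)^{\Gamma_n}\bigr)=\Hom(M_{\Gamma_n},\Z_p)=\Hom_\Lambda(M,\Z_p[\Gamma/\Gamma_n]).\]
So the limit is $\Hom_\Lambda(M,\Lambda)$, up to inverting the action of $\Gamma$, and this is torsion-free.
\end{proof}

When the base fields are abelian, we put $\delta_K=\sum_w\delta^{s_w}(\cK)$. Here $w$ runs over the supersingular $p$-adic places of $K_\infty$, and $\cK$ is the base field at $w$.

\begin{cor}\label{cor:base}
If $X=X^{\vec s}(E/K_\infty)$ is $\Lambda$-torsion for one choice of base fields, then it is so for every choice. The numbers $\mu(X)$ and $\lambda(X)-\delta_K$, and the validity of $\theta(X)\le1$, do not depend on the choice.
\end{cor}
\begin{proof}
By Proposition~\ref{prop:global}, the fields $K_{\infty,w}$ at the supersingular places are abelian. So tame base fields exist. We compare an arbitrary choice, with local conditions $B_w$, to the tame choice, with local conditions $B'_w$. Both Selmer groups lie in the one defined by the conditions $B_w+B'_w$. The two quotients embed in
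\[\bigoplus_wB'_w/(B_w\cap B'_w)\qquad\text{and}\qquad\bigoplus_wB_w/(B_w\cap B'_w)\]
respectively, so they are cofinitely generated over $\Z_p$. This proves all the claims except the one on $\lambda$. By the surjectivity of \eqref{eq:loc}, both embeddings are isomorphisms. The claim on $\lambda$ now follows from Definition~\ref{def:delta}.
\end{proof}

\section{Kida's formula}\label{sec:Kida}

Let $S(K_\infty)$ be the kernel of $H^1(G_\Sigma(K_\infty),A)\to\bigoplus_{w\mid p}J_w$, and let $Y(K_\infty)$ be its dual. Put $G=\Gal(K_\infty/L_\infty)$. The groups $G$ and $\Gal(K_\infty/K)$ are normal in $\Gal(K_\infty/L)$ and meet trivially. So $\Gamma$ commutes with $G$.

\begin{lemma}\label{lem:control}
Suppose that $|G|=p$ and that all base fields are tame and abelian. Then restriction $S(L_\infty)\to S(K_\infty)^G$ is injective with finite cokernel, and $h_G\bigl(\bigoplus_{w\mid p}J_w\bigr)=1$.
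\end{lemma}
\begin{proof}
Let $v\mid p$ be a place of $L_\infty$. We claim that $J_v\to\bigoplus_{w\mid v}J_w$ has finite kernel and that its target has Herbrand quotient $1$. If $v$ splits, the target is induced from $J_v$, and the claim is clear. If $v$ is non-split and supersingular, apply Proposition~\ref{prop:ct}. If $v$ is non-split and ordinary, apply (G2) and Lemma~\ref{lem:HS}(i) to $\widetilde E[p^\infty]$. Its invariants are finite because $K_{\infty,w}$ has finite residue field.

By (S2) and Lemma~\ref{lem:log}, $E(K_\infty)[p]=0$. So $H^1(G_\Sigma(L_\infty),A)=H^1(G_\Sigma(K_\infty),A)^G$, and the snake lemma completes the proof.
\end{proof}

Let $P_3$ be the set of places $w\nmid p$ of $K_\infty$ such that $E(K_{\infty,w})[p]\ne0$ and $E$ has good reduction at $w$, but not at the place of $L_\infty$ below it. At a place of potentially good reduction, inertia acts on $T$ through a group of order dividing $24$. So $P_3$ is empty for $p\ge5$.

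\begin{thm}\label{thm:Kida}
Let $p$ be odd. Suppose that, for some choice of base fields, $X^{\vec s}(E/K_\infty)$ is $\Lambda$-torsion with $\theta(X^{\vec s}(E/K_\infty))\le1$. Then every supersingular $p$-adic place of $K_\infty$ and of $L_\infty$ admits a unique tame base field. For every choice of base fields, both dual Selmer groups are $\Lambda$-torsion and
\begin{align*}
\lambda(X^{\vec s}(E/K_\infty))-\delta_K&=[K_\infty:L_\infty]\bigl(\lambda(X^{\vec s}(E/L_\infty))-\delta_L\bigr)\\
&\qquad+\sum_{w\in P_1}(e_w-1)+2\sum_{w\in P_2}(e_w-1)-2|P_3|,\\
\mu(X^{\vec s}(E/K_\infty))&=[K_\infty:L_\infty]\,\mu(X^{\vec s}(E/L_\infty)).
\end{align*}
\end{thm}
\begin{proof}
By Proposition~\ref{prop:global}, the fields $K_{\infty,w}$ at the supersingular places are abelian, and so are their subfields. This gives the first claim. By Corollary~\ref{cor:base}, we may take all base fields to be tame, so that $\delta_K=\delta_L=0$. The surjectivity of \eqref{eq:loc} gives an exact sequence
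\begin{equation}\label{eq:nonprim}
0\to\Sel^{\vec s}(E/K_\infty)\to S(K_\infty)\to\bigoplus_{w\in\Sigma(K_\infty),\ w\nmid p}J_w\to0.
\end{equation}
By (G1), its last term is cofinitely generated over $\Z_p$. So $pY(K_\infty)$ is finitely generated over $\Z_p$.

We show that $pY(L_\infty)$ is then finitely generated over $\Z_p$ as well, and that
\begin{equation}\label{eq:mult}
\lambda(Y(K_\infty))=|G|\,\lambda(Y(L_\infty)),\qquad\mu(Y(K_\infty))=|G|\,\mu(Y(L_\infty)).
\end{equation}
Descending along a composition series of $G$, we may assume that $|G|=p$. By Lemma~\ref{lem:control}, the map $Y(K_\infty)_G\to Y(L_\infty)$ is surjective with finite kernel. So $pY(L_\infty)$ is finitely generated over $\Z_p$. In particular $X^{\vec s}(E/L_\infty)$ is torsion, and Proposition~\ref{prop:global} applies to both fields. Consider the exact sequence
\[0\to S(K_\infty)\to H^1(G_\Sigma(K_\infty),A)\to\bigoplus_{w\mid p}J_w\to0.\]
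The middle term is cohomologically trivial by Lemma~\ref{lem:HS}(ii). The last term has Herbrand quotient $1$ by Lemma~\ref{lem:control}. Hence $h_G(Y(K_\infty))=1$, and Lemma~\ref{lem:Herbrand} gives \eqref{eq:mult}.

We return to general $G$. Together with \eqref{eq:nonprim} for $K_\infty$ and $L_\infty$, equation \eqref{eq:mult} proves the formula for $\mu$. Let $v\nmid p$ be a place of $L_\infty$. The field $L_{\infty,v}$ has no unramified extension of degree $p$. So each $w\mid v$ has local degree $e_w$, and there are $|G|/e_w$ such places. With $\rho$ as in (G1) and $v$ the place below $w$, we obtain
\[\lambda(X^{\vec s}(E/K_\infty))=|G|\,\lambda(X^{\vec s}(E/L_\infty))+\sum_{w\in\Sigma(K_\infty),\ w\nmid p}(e_w\rho_v-\rho_w).\]

It remains to evaluate the summands, as in \cite{HM}. They vanish if $e_w=1$. If $e_w>1$, then $L_{\infty,v}$ has a tamely ramified cyclic extension of degree $p$, so it contains $\mu_{p^\infty}$. Also, $E(L_{\infty,v})[p]=0$ if and only if $E(K_{\infty,w})[p]=0$, because $G$ is a $p$-group. There are three cases.
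\begin{itemize}
\item Suppose that the reduction at $v$ is good. If there is no point of order $p$, then $\rho_v=\rho_w=0$. Otherwise the Weil pairing shows that Galois acts unipotently on $E[p]$. Then $L_{\infty,v}(A)/L_{\infty,v}$ is an unramified pro-$p$ extension, hence trivial. So $\rho_v=\rho_w=2$.
\item Suppose that it is potentially multiplicative. Then $E$ is the twist of a Tate curve by a character $\chi$ with $\chi^2=1$, and both composition factors of $E[p]$ equal $\chi$. If $\chi\ne1$, then $\rho_v=\rho_w=0$. If $\chi=1$, the reduction is split multiplicative. Then $\rho_v=\rho_w=1$, since the Tate parameter has nonzero valuation and both fields are discretely valued.
\item Suppose that it is additive and potentially good. Then the inertia invariants of $A$ are finite, so $\rho_v=0$. The same holds at $w$ unless the reduction becomes good, and then the argument of the first case applies at $w$. So $\rho_w=2$ for $w\in P_3$, and $\rho_w=0$ otherwise.
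\end{itemize}
Adding these contributions gives the formula for $\lambda$.
\end{proof}

\begin{ex}\label{ex}
We show that the correction term cannot be omitted. Let $E$ be the curve $y^2=x^3-x$, let $p=7$ and $F'=L=\Q$, and take the sign $+$. The group $E(\Q)$ has order $4$, the Tate--Shafarevich group is trivial \cite{Rub}, and the Tamagawa numbers are prime to $7$. When the $p^\infty$-Selmer group over $\Q$ is finite, its order times the Tamagawa product is, up to a unit, the constant term of the characteristic series of $X^+(E/\Q_\infty)$ \cite[Theorem~1.2]{Kim}. So $X^+(E/\Q_\infty)$ is finite.

Let $K'$ be the subfield of $\Q(\mu_{29})$ of degree $7$. The prime $7$ is inert in $K'$, because $7^4\not\equiv1\pmod{29}$. Let $\Q_1$ be the first layer of $\Q_\infty$, and let $K$ be any subfield of $K'\Q_1$ of degree $7$ other than $K'$ and $\Q_1$. Its completion $\cK$ at $7$ is cyclic of degree $7$ and conductor $49$, and differs from $\Q_{7,1}$. So $\cK$ is weakly ramified with ramification index $7$, and $\cK\cap\Q_{7,\infty}=\Q_7$. Conditions (S1)--(S3) of \cite{FM} therefore hold.

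With tame base fields, Lemma~\ref{lem:control} and Nakayama's lemma show that $Y(K_\infty)$ is finitely generated over $\Z_7$. By Corollary~\ref{cor:base}, the hypotheses on torsion and on $\theta$ hold for every base field. The only prime other than $7$ that ramifies in $K$ is $29$, and $|\widetilde E(\F_{29})|=40$ is prime to $7$. So $P_1=P_2=\emptyset$.

Now form the norm conditions along the layers of $K_\infty/K$, that is, with base field $\cK$. Theorem~\ref{thm:Kida} and Proposition~\ref{prop:delta} give
\[\lambda(X^+(E/K_\infty))=\delta^+(\cK)=6,\]
whereas the formula in \cite[Theorem~6.3]{FM} gives $0$. The layers of $K_\infty/K'$ lead to the tame base field, and for them the $\lambda$-invariant is indeed $0$.
\end{ex}

\end{document}
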